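\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pa}{\partial}
\numberwithin{equation}{section}

\title[Nonlinear coherent states and an avoided crossing]
{A short proof of the nonlinear propagation of coherent states through an
avoided crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hari's theorem on a semiclassical wave packet that
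meets an avoided crossing in a system of two cubic Schr\"odinger equations on
the line. The proof is one energy estimate applied to three explicit
approximate solutions, and it needs no smallness of the coupling constant. In
the crossing region, of duration $\eps^{1/2-\gamma}$, it isolates a scalar
phase which is cubic in time. With this phase the error is $\OO(\eps^\gamma)$
for all $0<\gamma\le 1/6$. Without it, the bound $\OO(\eps^{\gamma/2})$,
originally stated for $\gamma<1/6$, is true for $\gamma\le1/7$ and false for
$1/7<\gamma<1/6$.
\end{abstract}
\maketitle

\section{Introduction}

In the Born--Oppenheimer description of a molecule, a wave packet follows one
electronic level for as long as this level stays away from the others. When two
levels almost touch, part of the mass changes level, in a proportion predicted
by Landau \cite{Landau} and Zener \cite{Zener}. For linear equations, the
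passage of a wave packet was described by Hagedorn \cite{Hag} for true
crossings and by Hagedorn and Joye \cite{HJ} for avoided ones, by matching an
adiabatic approximation with a model valid near the crossing. General profiles
at or near conical intersections are treated in \cite{FGH,Curely}.

Nonlinear wave packets were studied by Carles and Fermanian Kammerer, for
scalar equations in \cite{CF1} and for systems with a gap in \cite{CF2}. Hari
\cite{Hari} then treated an explicit avoided crossing with a cubic
nonlinearity of critical size, and showed that the transition obeys the linear
law. That proof is the only one we know of. It bounds all the derivatives and
moments of an $\eps$-dependent profile by a lens transform and Strichartz
estimates, estimates the remainders region by region, and closes two different
bootstrap arguments, the second of which needs a small coupling constant. Our
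purpose is to replace these steps by a single stability lemma. No result of
\cite{Hari} is used.

\subsection{Framework}
Fix $\kappa\in\R$ and $c>0$, and put $\delta=c\sqrt\eps$. The unknown
$\psi^\eps(t,x)\in\CC^2$, $x\in\R$, solves
\begin{equation}\label{NLS}
 i\eps\pa_t\psi^\eps+\frac{\eps^2}{2}\pa_x^2\psi^\eps-V_\delta(x)\psi^\eps
 =\kappa\eps^{3/2}|\psi^\eps|^2\psi^\eps,\qquad
 V_\delta(x)=\begin{pmatrix}x&\delta\\ \delta&-x\end{pmatrix}.
\end{equation}
The eigenvalues of $V_\delta$ are $\pm\lambda$, where
$\lambda(x)=\sqrt{x^2+\delta^2}$. Define $\theta(x)\in(0,\pi)$ by
$(x,\delta)=\lambda(\cos\theta,\sin\theta)$. The corresponding unit
eigenvectors are
\[
 \chi^+=\bigl(\cos\tfrac\theta2,\ \sin\tfrac\theta2\bigr),\qquad
 \chi^-=\bigl(\sin\tfrac\theta2,\ -\cos\tfrac\theta2\bigr).
\]
Since $\theta'=-\delta/\lambda^2$, they satisfy
\begin{equation}\label{dchi}
 (\chi^\pm)'=\pm\frac{\delta}{2\lambda^2}\,\chi^\mp .
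\end{equation}
We write $\chi=\chi^+$, $e_2=(0,1)$ and $\sigma=V_\delta'={\rm diag}(1,-1)$.

\subsection{Classical quantities and wave packets}
Fix $\xi_0>0$. The trajectory and the action of the upper level are defined by
\[
 \dot q=\xi,\quad \dot\xi=-\lambda'(q),\quad \dot S=\tfrac12\xi^2-\lambda(q),
 \qquad (q,\xi,S)(0)=(0,\xi_0,0).
\]
Wave packets centred on $q(t)$, and on the free trajectory $\xi_0t$, are given
by two unitary operators of $L^2$:
\begin{align*}
 \W_+(t)g(x)&=\eps^{-1/4}g\Bigl(\frac{x-q(t)}{\sqrt\eps}\Bigr)
   e^{\frac i\eps\left(S(t)+\xi(t)(x-q(t))\right)},\\
 \W_0(t)g(x)&=\eps^{-1/4}g\Bigl(\frac{x-\xi_0t}{\sqrt\eps}\Bigr)
   e^{\frac i\eps\left(\xi_0^2t/2+\xi_0(x-\xi_0t)\right)}.
\end{align*}

\subsection{The initial state}
As in \cite{Hari}, we fix $T>0$ such that $q$ increases on $[-T,0]$ for the
values of $\eps$ considered, that is,
\begin{equation}\label{mono}
 \xi\ge0\quad\text{on }[-T,0].
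\end{equation}
Any $T\le\xi_0$ will do, because $|\dot\xi|\le1$. For a fixed $a\in\Sch(\R)$,
the initial state is
\begin{equation}\label{data}
 \psi^\eps(-T)=\bigl(\W_+(-T)a\bigr)\,\chi .
\end{equation}

\subsection{Main result}
Fix $c_0>0$ and $\gamma>0$, and set
\[
 \tau=c_0\eps^{1/2-\gamma},\qquad L=\tau/\sqrt\eps=c_0\eps^{-\gamma}.
\]
Before the time $-\tau$, the approximation is built on the profile $u_\delta$
defined by
\begin{equation}\label{profile}
 i\pa_tu_\delta+\tfrac12\pa_y^2u_\delta-\tfrac12\lambda''(q(t))y^2u_\delta
 =\kappa|u_\delta|^2u_\delta,\qquad u_\delta(-T)=a .
\end{equation}
For $|t|\le\tau$ it is $\psi^\eps_{\rm LZ}(t)=\W_0(t)f(t/\sqrt\eps,\cdot)$,
where $f(s,y)$ solves the Landau--Zener system
\begin{equation}\label{LZ}
 i\pa_sf=V_c(y+\xi_0s)f
\end{equation}
with $f(-L,y)=u_\delta(-\tau,y)\,e^{i\phi^\eps(y)/\eps}e_2$. Here $\phi^\eps$
is the difference between the phases of $\W_+(-\tau)$ and $\W_0(-\tau)$ at the
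point $x=\sqrt\eps\,y-\xi_0\tau$:
\begin{equation}\label{phase}
 \phi^\eps(y)=S(-\tau)+\tfrac12\xi_0^2\tau
 +\xi(-\tau)\bigl(\sqrt\eps\,y-\xi_0\tau-q(-\tau)\bigr)-\xi_0\sqrt\eps\,y .
\end{equation}
These are exactly the approximations of \cite{Hari}. We use the norm
$\|w\|_{H^1_\eps}=\|w\|_{L^2}+\|\eps\pa_xw\|_{L^2}$.

\begin{theorem}[Main Theorem]\label{main}
Let $\kappa\in\R$ and $0<\gamma\le1/6$, and let $\psi^\eps$ solve \eqref{NLS}
with data \eqref{data}. The following estimates hold as $\eps\to0$, uniformly
in $t$.

\smallskip\noindent
$(1)$ For $-T\le t\le-\tau$,
\[
 \bigl\|\psi^\eps(t)-\bigl(\W_+(t)u_\delta(t)\bigr)\chi\bigr\|_{H^1_\eps}
 =\OO\bigl(\sqrt\eps/|t|\bigr)=\OO(\eps^\gamma).
\]
$(2)$ For $|t|\le\tau$,
\[
 \bigl\|\psi^\eps(t)-e^{-i\omega(t)}\psi^\eps_{\rm LZ}(t)\bigr\|_{H^1_\eps}
 =\OO(\eps^\gamma),\qquad\text{where }\ \omega(t)=\frac{t^3+\tau^3}{6\eps}.
\]
$(3)$ If $\gamma<1/6$, then
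\[
 \sup_{|t|\le\tau}\|\psi^\eps(t)-\psi^\eps_{\rm LZ}(t)\|_{L^2}
 =\bigl(\tfrac13c_0^3\|a\|_{L^2}+o(1)\bigr)\eps^{1/2-3\gamma}+\OO(\eps^\gamma).
\]
In particular this quantity is $\OO(\eps^{\gamma/2})$ if $\gamma\le1/7$, and
it is not $\OO(\eps^{\gamma/2})$ if $\gamma>1/7$ and $a\ne0$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~1.4 of \cite{Hari} asserts, for small $\kappa$ and $0<\gamma<1/6$, the
$L^2$ bound $\OO(\eps^\gamma)$ in (1) and the bound $\OO(\eps^{\gamma/2})$ for
the quantity in (3). By (3), the second assertion is false for
$1/7<\gamma<1/6$, even when $\kappa=0$. The term $\eps^{1/2-3\gamma}$ does
appear in \cite[Section~5.4]{Hari}, where it is absorbed into
$\eps^{\gamma/2}$; this requires $\gamma\le1/7$. Other data for \eqref{LZ}
would not help, since the flow of \eqref{LZ} preserves $L^2$ distances.
Theorem~\ref{main} thus contains the original statement in every case where it
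is true. On the whole range of $\gamma$, and for every $\kappa$, it gives a
better rate once the factor $e^{-i\omega}$ is inserted.
\end{remark}

The scalar factor has no effect on the mass carried by each level, so the
transition law of \cite[Corollary~1.6]{Hari} is unchanged.

\begin{corollary}[Transition law]\label{cor}
Let $\psi^\eps_\pm=\langle\psi^\eps,\chi^\pm\rangle_{\CC^2}$ and
$p=e^{-\pi c^2/\xi_0}$. Under the assumptions of Theorem~\ref{main}, the pair
$\bigl(\|\psi^\eps_+(t)\|_{L^2}^2,\|\psi^\eps_-(t)\|_{L^2}^2\bigr)$ tends to
$\|a\|_{L^2}^2\,(1,0)$ uniformly on $[-T,-\tau]$, and to
$\|a\|_{L^2}^2\,(1-p,\,p)$ at $t=\tau$.
\end{corollary}

\subsection{Origin of the arguments and organization of the paper}
The division into two regions and the model \eqref{LZ} come from
\cite{Hag,HJ}. Our stability lemma repackages the energy and
Gagliardo--Nirenberg argument of \cite{CF2} and \cite[Section~4.4]{Hari}.
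Eigenvectors evaluated on the trajectory are used in \cite{FGH}, and a
corrector is combined with a nonlinear stability estimate in \cite{CS}, for
periodic potentials. The phase $\omega$ is the cubic phase of the
Avron--Herbst formula \cite{AH} for a constant force.

The proof is short for three reasons. First, the harmonic potential in
\eqref{profile} is itself an error term, so we can work with a profile that
does not depend on $\eps$. Second, $V_\delta$ is affine, so replacing $\chi$
by its tangent line at $q(t)$ leaves a residual with four explicit terms.
Third, the vector field $\xi_0\pa_y-\pa_s$ commutes with \eqref{LZ}. This
identifies the kinetic term with a scalar, up to a remainder so small that the
same lemma applies in the crossing region.

Section~\ref{s:outline} states the lemma and three propositions, and derives
Theorem~\ref{main} from them. They are proved in
Sections~\ref{s:stab}--\ref{s:cross}. Corollary~\ref{cor} is proved in
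Section~\ref{s:trans}.

\section{Outline of the proof of the main theorem}\label{s:outline}

The only outside result used for Theorem~\ref{main} is the Cauchy theory at
fixed $\eps$. The cubic Schr\"odinger equation on the line, with a potential
$\Omega(t)y^2$ where $\Omega$ is real, smooth and bounded, and with data in
$\Sch$, has a unique solution in $C^1(\R;\Sch)$, and its $L^2$ norm is
conserved (\cite{Carles}; see also \cite[Section~1.1]{CF2}). The same holds
for \eqref{NLS}: global existence is \cite[Lemma~1.3]{CF2}, and regularity
propagates as in the scalar case because the off-diagonal part of $V_\delta$
is constant. In particular the solution $u$ of
\begin{equation}\label{free}
 i\pa_tu+\tfrac12\pa_y^2u=\kappa|u|^2u,\qquad u(-T)=a,
\end{equation}
which does not depend on $\eps$, is bounded in $\Sch$ for $t\in[-T,0]$.

\begin{notation}
We put $h=\sqrt\eps$. We write $A\lesssim B$ if $A\le CB$ for all small $h$,
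with $C$ independent of $h$ and of the time and space variables. The assumption
$0<\gamma\le1/6$ means that
\begin{equation}\label{scales}
 L\to\infty\qquad\text{and}\qquad hL^2\lesssim1/L .
\end{equation}
For a Hermitian matrix $H(t,y)$ of size one or two, we set
\begin{gather*}
 P_H(\Phi)=i\pa_t\Phi+\tfrac12\pa_y^2\Phi-H\Phi-\kappa|\Phi|^2\Phi,\\
 \|w\|_h=\|w\|_{L^2}+h\|\pa_yw\|_{L^2}+h\|yw\|_{L^2}.
\end{gather*}
\end{notation}

\subsection{The stability lemma}
\begin{lemma}\label{stab}
Let $I=[t_0,t_1]\subset[-T,T]$, let $H$ be Hermitian and polynomial in $y$
with coefficients continuous in $t$, and let $\Psi,\Phi\in C^1(I;\Sch)$ with
$P_H(\Psi)=0$. All of these may depend on $h$. Put
\[
 \rho(t)=\|\Psi(t_0)-\Phi(t_0)\|_h+\int_{t_0}^t\|P_H(\Phi)(t')\|_h\,dt',
\]
and assume that
\begin{enumerate}
\item[(a)] $h|\pa_yH|\le\beta(t)(1+h|y|)$, with $\int_I\beta\lesssim1$;
\item[(b)] $|\Phi|+h|\pa_y\Phi|\lesssim1$;
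\item[(c)] $h^{-1}\int_I\rho^2\to0$ as $h\to0$.
\end{enumerate}
Then $\|\Psi(t)-\Phi(t)\|_h\lesssim\rho(t)$ on $I$.
\end{lemma}

\subsection{The two moving frames}
For real functions $X(t)$ and $A(t)$, the substitution
$\psi^\eps=h^{-1/2}\Psi(t,\frac{x-X}{h})e^{i(A+\dot X(x-X))/\eps}$ turns
\eqref{NLS} into $P_H(\Psi)=0$, with
\[
 H=h^{-2}\bigl(V_\delta(X)+hy\sigma+\dot A-\tfrac12\dot X^2+hy\ddot X\bigr).
\]
Hence $U=\W_+^{-1}\psi^\eps$ and $v=\W_0^{-1}\psi^\eps$ satisfy
$P_{H_+}(U)=0$ and $P_{H_0}(v)=0$, where
\begin{equation}\label{frames}
 H_+=\frac{V_\delta(q)-\lambda(q)}{h^2}+\frac{\sigma-\lambda'(q)}{h}\,y,
 \qquad H_0=\frac1h\,V_c\Bigl(y+\xi_0\frac th\Bigr).
\end{equation}
Both satisfy (a) with $\beta=2$. Each of the next propositions is one
application of Lemma~\ref{stab}.

\begin{proposition}\label{p:profile}
For $-T\le t\le-\tau$, we have $\|u_\delta(t)-u(t)\|_h\lesssim h/|t|$.
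\end{proposition}

\begin{proposition}\label{p:adiab}
For $-T\le t\le-\tau$, we have
\[
 \|U(t)-u(t)e_2\|_h+\|u(t)\chi(q(t)+hy)-u(t)e_2\|_h\lesssim h/|t|.
\]
\end{proposition}

\begin{proposition}\label{p:cross}
For $|t|\le\tau$, we have $\|v(t)-e^{-i\omega(t)}f(t/h)\|_h\lesssim1/L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
In both frames $\eps\pa_x$ becomes $h\pa_y+i\dot X$, and
$|\dot X|\le\xi_0+T$. So the norm $\|\cdot\|_h$ of a profile controls the
$H^1_\eps$ norm of its wave packet. By \eqref{dchi}, multiplication by
$\chi(q+hy)$ is uniformly bounded for $\|\cdot\|_h$. Thus
Propositions~\ref{p:profile} and \ref{p:adiab} give (1), and
Proposition~\ref{p:cross} gives (2). Finally
$\|\psi^\eps_{\rm LZ}(t)\|_{L^2}=\|a\|_{L^2}$, so (2) implies
\[
 \|\psi^\eps(t)-\psi^\eps_{\rm LZ}(t)\|_{L^2}
 =|e^{-i\omega(t)}-1|\,\|a\|_{L^2}+\OO(\eps^\gamma).
\]
On $[-\tau,\tau]$ the phase $\omega$ increases from $0$ to
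$\frac13c_0^3\eps^{1/2-3\gamma}$, and (3) follows.
\end{proof}

\section{Stability and the profile $u_\delta$}\label{s:stab}

\subsection{Proof of Lemma~\ref{stab}}
Let $w=\Psi-\Phi$, $N(t)=\|w(t)\|_h$ and $D=|\Psi|^2\Psi-|\Phi|^2\Phi$. Then
\[
 \bigl(i\pa_t+\tfrac12\pa_y^2-H\bigr)w=g,\qquad g=\kappa D-P_H(\Phi).
\]
The functions $h\pa_yw$ and $hyw$ solve the same equation with right-hand sides
$h\pa_yg+h(\pa_yH)w$ and $hyg+h\pa_yw$. Now $D$ is a sum of trilinear terms in
$\Phi$ and $w$, each with at least one factor $w$. By (b),
\[
 |D|\lesssim(1+|w|^2)|w|,\qquad
 h|\pa_yD|\lesssim(1+|w|^2)\bigl(|w|+h|\pa_yw|\bigr).
\]
Moreover $\|w\|_{L^\infty}^2\le\|w\|_{L^2}\|\pa_yw\|_{L^2}\le N^2/h$. Since $H$
is Hermitian, the $L^2$ estimates for the three equations give, with (a),
\[
 N(t)\le\rho(t)+\int_{t_0}^t\bigl(\beta+C+CN^2/h\bigr)N\,dt'.
\]
Let $Y(t)=h^{-1}\int_{t_0}^tN^2$. As $\rho$ is nondecreasing, Gronwall's lemma
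yields $N\le C_1\rho\,e^{CY}$, with $C$ and $C_1$ independent of $h$.
Squaring, we get $e^{-2CY}\dot Y\le C_1^2\rho^2/h$. By (c), for small $h$,
\[
 1-e^{-2CY(t)}\le2CC_1^2\,h^{-1}\!\int_I\rho^2\le\tfrac12 .
\]
Therefore $N\le\sqrt2\,C_1\rho$. \qed

\subsection{The trajectory}
On $[-T,0]$, assumption \eqref{mono} gives $q\le0$, hence
$\dot\xi=|q|/\lambda(q)\in[0,1]$ and $0\le\xi\le\xi_0$. It also gives
$\ddot\xi=-\lambda''(q)\xi\le0$. So $\xi$ is concave, and
\begin{equation}\label{traj}
 |q(t)|=\int_t^0\xi\ \ge\ |t|\,\frac{\xi(t)+\xi_0}{2}\ \ge\ \frac{\xi_0|t|}{2}.
\end{equation}

\subsection{Proof of Proposition~\ref{p:profile}}
Apply Lemma~\ref{stab} on $[-T,-\tau]$ with $H=\frac12\lambda''(q)y^2$,
$\Psi=u_\delta$ and $\Phi=u$. By \eqref{traj},
\[
 \lambda''(q)=\delta^2/\lambda(q)^3\le\delta/q^2\lesssim h/t^2,
\]
so (a) holds with $\beta=\lambda''(q)$. Since $u$ is bounded in $\Sch$, (b)
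holds, and the residual $P_H(u)=-\frac12\lambda''(q)y^2u$ has norm
$\lesssim h/t^2$. Thus $\rho(t)\lesssim h/|t|$. This implies (c), because
\begin{equation}\label{small}
 \frac1h\int_{-T}^{-\tau}\frac{h^2}{t^2}\,dt\le\frac h\tau=\frac1L\to0 .
\end{equation}
The lemma gives the proposition. \qed

\section{The approximation in the adiabatic region}\label{s:adiab}

Throughout this section $-T\le t\le-\tau$.

\subsection{The eigenvector}
By \eqref{dchi}, $|\chi'|=\delta/(2\lambda^2)$ and
$|\chi''|\le\delta/\lambda^3$. Since $\lambda\ge\delta=ch$, we have
$h|\chi'|\lesssim1$ on $\R$, and \eqref{traj} gives
\begin{equation}\label{chibounds}
 |\chi'(q)|+h|\chi''(q)|\lesssim h/t^2,\qquad h|\chi'(q)|\lesssim h/|t| .
\end{equation}
For $x<0$ we have $|\chi(x)-e_2|\le\frac12(\pi-\theta)\le\delta/(2|x|)$, so
$-x\,|\chi(x)-e_2|\le\delta/2$ for every real $x$. Taking $x=q+hy$, for which
$|q|=-x+hy$, we obtain
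\begin{equation}\label{chie}
 |\chi(q+hy)-e_2|\le\frac{\delta/2+2h|y|}{|q|}\lesssim\frac h{|t|}(1+|y|).
\end{equation}
Our approximate solution is
\[
 \Phi(t,y)=u(t,y)\bigl(\chi(q)+hy\,\chi'(q)\bigr).
\]
It is bounded in $\Sch$, so it satisfies (b). From \eqref{chibounds},
\eqref{chie} and $h|\pa_y(\chi(q+hy))|\lesssim h$, we get
\begin{equation}\label{close}
 \|u\chi(q+hy)-ue_2\|_h+\|\Phi-ue_2\|_h\lesssim h/|t| .
\end{equation}

\subsection{Proof of Proposition~\ref{p:adiab}}
Here $V_\delta$, $\lambda$, $\chi$ and their derivatives are evaluated at
$q(t)$. The identity $(V_\delta-\lambda)\chi=0$ and its derivative
$(V_\delta-\lambda)\chi'+(\sigma-\lambda')\chi=0$ remove the negative powers of
$h$ coming from \eqref{frames}:
\[
 H_+(\chi+hy\chi')=y^2(\sigma-\lambda')\chi' .
\]
Also $|\chi+hy\chi'|^2=1+h^2y^2|\chi'|^2$, since $\chi'\perp\chi$. Using
\eqref{free}, we find the exact formula
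\[
 P_{H_+}(\Phi)=i\xi u\,(\chi'+hy\chi'')+h\,\pa_yu\,\chi'
 -y^2u\,(\sigma-\lambda')\chi'-\kappa h^2|\chi'|^2y^2|u|^2\Phi .
\]
Since $u$ and $\Phi$ are bounded in $\Sch$ and $h|\chi'|\lesssim1$, it follows
that
\[
 \|P_{H_+}(\Phi)\|_h\lesssim|\chi'|+h|\chi''|\lesssim h/t^2 .
\]
At $t=-T$ we have $U=u\chi(q+hy)$, so $\|U(-T)-\Phi(-T)\|_h\lesssim h$ by
\eqref{close}. Again $\rho(t)\lesssim h/|t|$, and (c) follows from
\eqref{small}. Lemma~\ref{stab} gives $\|U-\Phi\|_h\lesssim h/|t|$, and
\eqref{close} completes the proof. \qed

\section{The approximation in the crossing region}\label{s:cross}

Let $F(s,y)$, $|s|\le L$, be the solution of \eqref{LZ} defined like $f$, but
with $u$ in place of $u_\delta$:
\[
 F(-L,y)=u(-\tau,y)\,e^{i\phi^\eps(y)/\eps}e_2 .
\]

\subsection{Matching at time $-\tau$}
The offsets in position and momentum between the two frames are
\[
 b=-\frac{q(-\tau)+\xi_0\tau}{h},\qquad k=\frac{\xi(-\tau)-\xi_0}{h}.
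\]
By the definitions of $U$, $v$ and $\phi^\eps$,
\[
 v(-\tau,y)=e^{i\phi^\eps(y)/\eps}\,U(-\tau,y+b),\qquad
 \phi^\eps(y)/\eps=\phi^\eps(0)/\eps+ky .
\]
Since $|\ddot q|\le1$, we have $|b|\le\tau^2/(2h)=hL^2/2\lesssim1/L$. Next,
$0\le1-\dot\xi\le1-\dot\xi^2=\delta^2/\lambda(q)^2$ on $[-\tau,0]$, so
\eqref{traj} gives
\begin{equation}\label{k}
 0\le k+L=\frac1h\int_{-\tau}^0(1-\dot\xi)\,dt
 \le\frac1h\int_{-\infty}^0\frac{\delta^2\,dt}{\delta^2+\xi_0^2t^2/4}
 =\frac{\pi c}{\xi_0}.
\end{equation}
In particular, translation by $b$ and multiplication by $e^{i\phi^\eps/\eps}$
are uniformly bounded for $\|\cdot\|_h$. Moreover
$\|u(-\tau,\cdot+b)-u(-\tau)\|_h\lesssim|b|$. Proposition~\ref{p:adiab} at
$t=-\tau$ therefore yields
\begin{equation}\label{match}
 \|v(-\tau)-F(-L)\|_h\lesssim1/L .
\end{equation}

\subsection{The Landau--Zener system}
Let $\B$ be the vector space of $h$-dependent functions $G(s,y)\in\CC^2$ on
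$[-L,L]\times\R$ such that
\[
 |y^m\pa_y^jG|\le C_{j,m}L^j\qquad\text{for all }j,m\ge0,
\]
with constants independent of $h$. This space is stable under multiplication
by $y$, by $s/L$ and by constant matrices, under $L^{-1}\pa_y$, and under
$G\mapsto|G|^2G$. Since $hL\lesssim1$, its elements satisfy (b) and
$\|G(s)\|_h\lesssim1$.

\begin{lemma}\label{kinetic}
The functions $F$ and $L^{-1}(\pa_y^2+s^2)F$ belong to $\B$.
\end{lemma}

\begin{proof}
Let $G$ be a smooth solution of \eqref{LZ}. The matrix is Hermitian, so
$|G(s,y)|=|G(-L,y)|$. For $j\ge1$, the function $\pa_y^jG$ solves \eqref{LZ}
with the source $j\sigma\pa_y^{j-1}G$, so
\begin{equation}\label{ode}
 |\pa_y^jG(s,y)|\le|\pa_y^jG(-L,y)|+2jL\sup_{|s'|\le L}|\pa_y^{j-1}G(s',y)| .
\end{equation}
Since $|k|\lesssim L$, induction on $j$ shows that $G\in\B$ whenever
$e^{-iky}G(-L)$ is bounded in $\Sch$. In particular $F\in\B$.

The matrix in \eqref{LZ} depends only on $y+\xi_0s$. Hence
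\[
 G=(\xi_0\pa_y-\pa_s)F=\xi_0(\pa_y+is\sigma)F+iV_c(y)F
\]
is another solution. As $\sigma e_2=-e_2$, its initial value is
\[
 G(-L,y)=e^{i\phi^\eps(y)/\eps}
 \Bigl(\xi_0\pa_yu+i\xi_0(k+L)u+iu\,V_c(y)\Bigr)e_2,\qquad u=u(-\tau,y).
\]
By \eqref{k}, $e^{-iky}G(-L)$ is bounded in $\Sch$. So $G\in\B$, and therefore
$(\pa_y+is\sigma)F\in\B$. Applying $L^{-1}(\pa_y-is\sigma)$, which preserves
$\B$, and using $\sigma^2=1$, we obtain $L^{-1}(\pa_y^2+s^2)F\in\B$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cross}}
Apply Lemma~\ref{stab} on $[-\tau,\tau]$ with $H=H_0$, $\Psi=v$ and
\[
 \Phi(t,y)=e^{-i\omega(t)}F(s,y),\qquad s=t/h .
\]
Since $\dot\omega=s^2/2$ and $F$ solves \eqref{LZ},
\[
 P_{H_0}(\Phi)=e^{-i\omega}\Bigl(\tfrac12(\pa_y^2+s^2)F-\kappa|F|^2F\Bigr).
\]
By Lemma~\ref{kinetic}, condition (b) holds and
$\|P_{H_0}(\Phi)\|_h\lesssim L$. As $\omega(-\tau)=0$, \eqref{match} and
\eqref{scales} give
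\[
 \rho\lesssim\frac1L+\tau L=\frac1L+hL^2\lesssim\frac1L,\qquad
 \frac1h\int_{-\tau}^{\tau}\rho^2\lesssim\frac{\tau}{hL^2}=\frac1L\to0 .
\]
Hence $\|v(t)-e^{-i\omega(t)}F(s)\|_h\lesssim1/L$. Finally $F-f$ solves
\eqref{LZ}, so $|F-f|$ does not depend on $s$. By \eqref{ode} with $j=1$ and
Proposition~\ref{p:profile},
\[
 \|F(s)-f(s)\|_h\le(1+2hL)\|F(-L)-f(-L)\|_h
 \lesssim\|u(-\tau)-u_\delta(-\tau)\|_h\lesssim\frac1L .
\]
This proves the proposition, and with it Theorem~\ref{main}. \qed

\section{Transfer of mass between the levels}\label{s:trans}

We now prove Corollary~\ref{cor}. The two masses add up to $\|a\|_{L^2}^2$, so
it is enough to consider $\psi^\eps_-$. On $[-T,-\tau]$ it is
$\OO(\eps^\gamma)$ in $L^2$, by Theorem~\ref{main}\,(1).

At $t=\tau$ we use the classical Landau--Zener formula (\cite{Zener}; see also
the appendix of \cite{FG}). It states that if $M(z,z_0)$ is the unitary matrix
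solving $i\xi_0\pa_zM=V_c(z)M$ with $M(z_0,z_0)={\rm Id}$, then
\[
 |\langle M(z,z_0)e_2,e_2\rangle|^2\to e^{-\pi c^2/\xi_0}=p
 \qquad\text{as }z\to+\infty,\ z_0\to-\infty .
\]
We have $F(L,y)=M(y+\xi_0L,y-\xi_0L)F(-L,y)$, and we have shown that
$v(\tau)-e^{-i\omega(\tau)}F(L)\to0$ in $L^2$. Therefore
\[
 \|\psi^\eps_-(\tau)\|_{L^2}^2=\int_\R m_\eps(y)\,|u(-\tau,y)|^2\,dy+o(1),
\]
where
\[
 m_\eps(y)=\bigl|\bigl\langle M(y+\xi_0L,y-\xi_0L)e_2,\
 \chi^-\bigl(h(y+\xi_0L)\bigr)\bigr\rangle\bigr|^2\in[0,1].
\]
At the point $h(y+\xi_0L)$, with $y$ fixed, $\cot\theta=(y+\xi_0L)/c\to+\infty$.
So $\chi^-\to-e_2$ there, and $m_\eps(y)\to p$. Since $u(-\tau)\to u(0)$ in
$L^2$, dominated convergence gives
$\|\psi^\eps_-(\tau)\|_{L^2}^2\to p\|u(0)\|_{L^2}^2=p\|a\|_{L^2}^2$. \qed

\end{document}
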